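\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Magnetic Lieb--Thirring type inequalities]{An elementary proof of Lieb--Thirring type inequalities for magnetic Schr\"odinger operators with complex potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Landau levels, complex potentials, eigenvalue sums, Schur bases.}
\subjclass[2020]{Primary: 35P15; Secondary: 47A55, 47A75.}

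\begin{document}

\begin{abstract}
Consider the Schr\"odinger operator with constant magnetic field on $\R^{2d+1}$ or $\R^{2d}$, perturbed by a bounded complex potential. We give a short proof of Sambou's Lieb--Thirring type inequalities for its discrete eigenvalues. Each vector of a Schur basis of the perturbed operator is an approximate eigenvector of the free one, and the bounds follow from this by the inequalities of H\"older and Bessel. No determinants, conformal maps or estimates on zeros of holomorphic functions are needed. The proof covers every $p\geq2$ in every dimension and gives slightly better exponents.
\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $d\geq1$ and a field strength $b>0$. We write the points of $\R^{2d+1}$ as $(X_\perp,x)$, where $X_\perp=(x_1,y_1,\dots,x_d,y_d)$, and we put $D_\nu=-i\partial_\nu$. The free magnetic Schr\"odinger operators are
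\[
H_{0,\perp}=\sum_{\ell=1}^d\Big\{\Big(D_{x_\ell}+\frac{b y_\ell}{2}\Big)^2+\Big(D_{y_\ell}-\frac{b x_\ell}{2}\Big)^2\Big\},
\qquad H_0=H_{0,\perp}+D_x^2 .
\]
They are self-adjoint in $L^2(\R^n)$, with $n=2d$ and $n=2d+1$ respectively. The spectrum of $H_{0,\perp}$ is the set $E$ of Landau levels $\Lambda_j=b(d+2j)$, $j\in\N=\{0,1,\dots\}$, and we call $p_j$ the corresponding eigenprojections. After a Fourier transform in $x$, the operator $H_0$ acts on the range of $p_j\otimes I$ as multiplication by $\Lambda_j+\xi^2$. Thus $\sigma(H_0)=[\Lambda_0,+\infty)$, with a threshold at each $\Lambda_j$. We abbreviate
\[
\delta(\lambda):=\dist\big(\lambda,[\Lambda_0,+\infty)\big),\qquad r(\lambda):=\dist(\lambda,E).
\]

Given a complex function $V\in L^\infty(\R^n)$, set $H=H_0+V$ or $H_\perp=H_{0,\perp}+V$. When both cases can be treated together, we write $\cH=\cH_0+V$. The discrete spectrum $\sigma_d(\cH)$ consists of the isolated points of $\sigma(\cH)$ whose Riesz projection has finite rank. This rank is the algebraic multiplicity, and all sums over eigenvalues take it into account. Our standing assumption is
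\begin{equation}\label{hyp}
\begin{aligned}
|V(X_\perp,x)|&\leq F(X_\perp,x)\,G(x) &&\text{if } n=2d+1,\\
|V(X_\perp)|&\leq F(X_\perp) &&\text{if } n=2d,
\end{aligned}
\end{equation}
where $0\leq F\in L^p(\R^n)$, $2\leq p<\infty$, and $0\leq G\in(L^2\cap L^\infty)(\R)$. This is the hypothesis of \cite{S1}, with its multiplicative constant absorbed in $F$.

Under \eqref{hyp}, Sambou \cite{S1} estimated the rate at which discrete eigenvalues approach the essential spectrum. His main theorem concerns $n=2d+1$. Its proof follows the scheme of Demuth, Hansmann and Katriel \cite{DHK}. The eigenvalues are the zeros of a regularized determinant, which is bounded by means of the diamagnetic inequality and interpolation in Schatten classes. A rectangle at each Landau level is then mapped onto the disk, where a theorem of Borichev, Golinskii and Kupin \cite{BGK} applies. The same method is used for Pauli operators in \cite{S2}, and we know of no other proof. For $n=2d$, the proof in \cite{S1} combines a distortion lemma with an inequality of Hansmann \cite{H2}, which in turn relies on Macaev's theorem on Volterra operators. Complex eigenvalues can indeed accumulate at the Landau levels, see \cite{S3}.

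We argue directly with an orthonormal family $(e_k)$ that triangularizes $\cH$. A two-line computation gives
\begin{equation}\label{key}
\|(\cH_0-\lambda_k)e_k\|\leq3\,\|Ve_k\|
\end{equation}
for each eigenvalue $\lambda_k$. Up to the factor $3$, this is the relation satisfied by a true eigenfunction, but the $e_k$ have the advantage of being orthogonal. We split $e_k$ into dyadic frequency pieces in $x$, separate $F$ from $G$ by H\"older's inequality, and sum over $k$ by Bessel's inequality. Every threshold corresponds to the frequency $\xi=0$, so a single decomposition deals with all of them.

Several ingredients come from earlier work. Triangular forms were applied to Lieb--Thirring bounds for complex potentials in \cite{FLLS,GK,H1}, where only the diagonal entries are used. The idea of controlling the off-diagonal part of the Schur form by the imaginary part of the operator is due to Kahan \cite{K}; it was developed by Gil' and by Hansmann, see \cite{H2}. Inequality \eqref{key} is a version of that idea for a single column. Having it for each $k$ is what allows us to use the factor $G$, and so to reach the power $p/2+1$ of $\delta(\lambda)$ in place of the power $p$ that appears in \cite{H2}. Frequency cut-offs are combined with Bessel's inequality in Rumin's proof of the classical Lieb--Thirring inequality \cite{R}; see also Sabin's dyadic proof \cite{Sa}. Finally, Lemma \ref{lemG} is a frequency-localized form of a resolvent bound in \cite[Section 3]{S1}. The only facts we quote, beyond basic spectral theory, are Schur's theorem for matrices and the explicit description of the Landau levels and their projections.

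Section 2 states the results. Section 3 contains two estimates for the free operators, and Section 4 contains the proof of \eqref{key} and a summation lemma. The cases $n=2d+1$ and $n=2d$ are completed in Sections 5 and 6.

\section{Main results}

We write $s_+=\max(s,0)$, and $[s]$ for the integer part of $s$. A norm without a subscript is that of $L^2(\R^n)$.

\subsection{The $(2d+1)$-dimensional case}

\begin{theo}\label{theo1}
Let $V$ be bounded and satisfy \eqref{hyp} with $n=2d+1$ and $p\geq2$. For $0<\varepsilon<1$ there is a constant $C_0=C(p,b,d,\varepsilon)$ such that
\begin{equation}\label{main}
\sum_{\lambda\in\sigma_d(H)}\frac{\delta(\lambda)^{\frac p2+1}\,r(\lambda)^{(\frac p4-1+\varepsilon)_+}}{(1+|\lambda|)^{d+1}}
\leq C_0\|F\|_{L^p}^p\|G\|_{L^2}^{p-2}\|G\|_{L^\infty}^2\big(1+\|V\|_\infty\big)^{d+1}.
\end{equation}
\end{theo}

If $Hu=\lambda u$ and $\|u\|=1$, then $\delta(\lambda)\leq\|(H_0-\lambda)u\|\leq\|V\|_\infty$. An extra factor $\delta(\lambda)^\varepsilon$ on the left of \eqref{main} therefore costs at most $(1+\|V\|_\infty)^\varepsilon$ on the right. This gives the next statement, which for $p\geq2[\frac d2]+2$ is \cite[Theorem 2.1]{S1}.

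\begin{cor}\label{cor1}
In the setting of Theorem \ref{theo1}, put
\[
K:=\|F\|_{L^p}^p\big(\|G\|_{L^2}+\|G\|_{L^\infty}\big)^p\big(1+\|V\|_\infty\big)^{d+\frac p2+\frac32+\varepsilon}.
\]
Then for every $\gamma>d+\frac32$, and with the same constant $C_0$,
\[
\sum_{\lambda\in\sigma_d(H)}\frac{\dist\big(\lambda,[\Lambda_0,+\infty)\big)^{\frac p2+1+\varepsilon}\,\dist(\lambda,E)^{(\frac p4-1+\varepsilon)_+}}{(1+|\lambda|)^{\gamma}}\leq C_0K .
\]
\end{cor}

Theorem \ref{theo1} says a little more than its corollary. For instance, if distinct eigenvalues $\lambda_k$ converge to a point of $[\Lambda_0,+\infty)\setminus E$, it shows that $\sum_k|\im\lambda_k|^{p/2+1}<\infty$, with no $\varepsilon$ in the exponent.

\subsection{The $2d$-dimensional case}

\begin{theo}\label{theo2}
Let $V$ be bounded and satisfy \eqref{hyp} with $n=2d$ and $p\geq2$. For every $\gamma>d$,
\[
\sum_{\lambda\in\sigma_d(H_\perp)}\frac{\dist(\lambda,E)^p}{(1+|\lambda|)^\gamma}
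\leq\frac{12^p\,\gamma\,(1+bd)^d}{\gamma-d}\,\|F\|_{L^p}^p\big(1+\|V\|_\infty\big)^d .
\]
\end{theo}

If $p\geq2[\frac d2]+2$, then $p>d$. We may then take $\gamma=2p$ and enlarge the last factor to $(1+\|V\|_\infty)^{2p}$, which gives \cite[Theorem 2.2]{S1}.

\section{Estimates for the free operators}

For $R>0$ and $m=1,2,\dots$, put $t_m:=2^{-m}\sqrt{5R}$ and define the orthogonal projections
\begin{equation}\label{proj}
\begin{gathered}
P:=\one_{[0,5R]}(H_{0,\perp}),\qquad Q:=P\otimes\one_{[0,5R]}(D_x^2),\\
Q_m:=P\otimes\one_{(t_m,2t_m]}(|D_x|).
\end{gathered}
\end{equation}
The $Q_m$ commute with $H_0$, and $Q=\sum_{m\geq1}Q_m$ in the strong sense.

\begin{lem}\label{lemB}
Let $(e_k)$ be an orthonormal family in $L^2(\R^n)$, and let $W\in L^2(\R^n)$. Then
\begin{align}
\sum_k\|WPe_k\|^2&\leq R^d\,\|W\|^2 &&\text{if } n=2d,\label{B1}\\
\sum_k\|WQ_me_k\|^2&\leq R^d\,t_m\|W\|^2 &&\text{if } n=2d+1.\label{B2}
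\end{align}
\end{lem}

\begin{proof}
If an orthogonal projection $T$ has a continuous kernel, Bessel's inequality gives
\[
\sum_k|(Te_k)(y)|^2\leq\int|T(y,y')|^2\,dy'=T(y,y).
\]
So it is enough to bound the kernels on the diagonal. For $d=1$, each $p_j$ has a continuous kernel equal to $b/2\pi$ on the diagonal (see e.g.\ \cite{RW}). For general $d$, the projection $P$ is the sum of the tensor products of these planar projections over all $(j_1,\dots,j_d)\in\N^d$ with $\sum_\ell b(2j_\ell+1)\leq5R$. Each $j_\ell$ takes at most $5R/b$ values, so the diagonal of $P$ is at most $(5R/2\pi)^d\leq R^d$. The diagonal of $\one_{(t_m,2t_m]}(|D_x|)$ equals $t_m/\pi\leq t_m$.
\end{proof}

\begin{lem}\label{lemG}
For $\lambda\in\C\setminus[\Lambda_0,+\infty)$ and $u\in\dom(H_0)$,
\begin{equation}\label{G}
\|GQ_mu\|^2\leq\frac{\|G\|_{L^2}^2\,\|(H_0-\lambda)u\|^2}{\delta(\lambda)\sqrt{t_m^2+r(\lambda)}} .
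\end{equation}
\end{lem}

\begin{proof}
Fix $j$ and write $\lambda-\Lambda_j=\zeta^2$ with $\im\zeta>0$. Then $r(\lambda)\leq|\zeta|^2$ and $\delta(\lambda)\leq|\zeta^2-(\re\zeta)^2|\leq2|\zeta|\im\zeta$. By the parallelogram law,
\[
\int_\R\frac{\xi^2+|\zeta|^2}{|\xi^2-\zeta^2|^2}\,d\xi
=\frac12\int_\R\Big(\frac1{|\xi-\zeta|^2}+\frac1{|\xi+\zeta|^2}\Big)d\xi
=\frac{\pi}{\im\zeta}\leq\frac{2\pi|\zeta|}{\delta(\lambda)} .
\]
Consequently
\[
\frac1{2\pi}\int_{|\xi|\geq t_m}\frac{d\xi}{|\xi^2+\Lambda_j-\lambda|^2}
\leq\frac{|\zeta|}{\delta(\lambda)(t_m^2+|\zeta|^2)}
\leq\frac1{\delta(\lambda)\sqrt{t_m^2+r(\lambda)}} .
\]
Regard $v_j:=(p_j\otimes I)Q_mu$ as a function of $x$ with values in $L^2(\R^{2d})$. Its Fourier transform vanishes for $|\xi|<t_m$. Fourier inversion and the Cauchy--Schwarz inequality therefore give, for every $x$,
\[
\|v_j(x)\|_{L^2(\R^{2d})}^2\leq\frac1{2\pi}\Big(\int_{|\xi|\geq t_m}\|\hat v_j(\xi)\|_{L^2(\R^{2d})}\,d\xi\Big)^2
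\leq\frac{\|(H_0-\lambda)v_j\|^2}{\delta(\lambda)\sqrt{t_m^2+r(\lambda)}} .
\]
Multiply by $G(x)^2$, integrate in $x$ and sum over $j$. Since the $p_j$ are mutually orthogonal and $\|(H_0-\lambda)Q_mu\|\leq\|(H_0-\lambda)u\|$, we obtain \eqref{G}.
\end{proof}

\section{Preliminaries}

\subsection{About Schur bases}

Let $\cQ$ stand for $Q$ if $n=2d+1$, and for $P$ if $n=2d$.

\begin{lem}\label{lemS}
Let $R>\|V\|_\infty$, and let $\Sigma$ be a finite subset of $\sigma_d(\cH)\cap\{|\lambda|\leq R\}$. One can list the points of $\Sigma$, repeated according to algebraic multiplicity, as $\lambda_1,\dots,\lambda_N$, and find orthonormal vectors $e_1,\dots,e_N\in\dom(\cH_0)$ such that
\begin{equation}\label{S}
\dist\big(\lambda_k,\sigma(\cH_0)\big)\leq\rho_k:=\|(\cH_0-\lambda_k)e_k\|\leq12\,\|V\cQ e_k\| .
\end{equation}
\end{lem}

\begin{proof}
The range of the Riesz projection of $\Sigma$ is a finite-dimensional $\cH$-invariant subspace of $\dom(\cH_0)$. By Schur's theorem it has an orthonormal basis $e_1,\dots,e_N$ such that
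\[
u_k:=(\cH-\lambda_k)e_k\in\operatorname{span}(e_1,\dots,e_{k-1}).
\]
This span is $\cH$-invariant and orthogonal to $e_k$, and $\cH^*=\cH_0+\overline V$ has the same domain as $\cH$. Hence $\langle u_k,e_k\rangle=0$ and $\langle u_k,\cH^*e_k\rangle=\langle\cH u_k,e_k\rangle=0$. It follows that
\[
\|u_k\|^2=\langle u_k,(\cH-\cH^*)e_k\rangle=\langle u_k,(V-\overline V)e_k\rangle\leq2\|u_k\|\,\|Ve_k\| .
\]
Thus $\rho_k=\|u_k-Ve_k\|\leq3\|Ve_k\|$, which is \eqref{key}.

The projection $I-\cQ$ commutes with $\cH_0$, and $\cH_0\geq5R$ on its range. As $|\lambda_k|\leq R$, we get $\|(I-\cQ)e_k\|\leq\rho_k/(4R)$. Therefore
\[
\rho_k\leq3\|V\cQ e_k\|+3R\,\|(I-\cQ)e_k\|\leq3\|V\cQ e_k\|+\tfrac34\rho_k .
\]
This is the upper bound in \eqref{S}. The lower bound is the spectral theorem.
\end{proof}

\subsection{About the weight at infinity}

\begin{lem}\label{lemW}
Let $w\geq0$ be a function on $\sigma_d(\cH)$, and let $\gamma>a>0$. Suppose that $\sum_{|\lambda|\leq R}w(\lambda)\leq AR^a$ for all $R\geq R_0:=(1+\Lambda_0)(1+\|V\|_\infty)$. Then
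\[
\sum_{\lambda\in\sigma_d(\cH)}\frac{w(\lambda)}{(1+|\lambda|)^\gamma}\leq\frac{\gamma}{\gamma-a}\,AR_0^a .
\]
\end{lem}

\begin{proof}
The left side equals $\gamma\int_1^\infty s^{-\gamma-1}\sum_{1+|\lambda|\leq s}w(\lambda)\,ds$. Since $R_0\geq1$, the inner sum is at most $A(R_0s)^a$.
\end{proof}

\section{Bounds on the eigenvalues of $H$}

Fix $0<\varepsilon<1$ and set
\[
\beta:=\Big(\frac p4-1+\varepsilon\Big)_+,\qquad
\kappa:=\beta+1-\frac p4=\max\Big(1-\frac p4,\varepsilon\Big)\in[\varepsilon,1).
\]

\subsection{Bound in a disk}

\begin{prop}\label{pro1}
In the setting of Theorem \ref{theo1}, for all $R\geq\Lambda_0+\|V\|_\infty$,
\begin{equation}\label{local}
\sum_{\substack{\lambda\in\sigma_d(H)\\|\lambda|\leq R}}\delta(\lambda)^{\frac p2+1}r(\lambda)^\beta
\leq5\Big(\frac{12}{2^{\varepsilon/p}-1}\Big)^pR^{d+\kappa}\,\|G\|_{L^2}^{p-2}\int_{\R^{2d+1}}F^pG^2 .
\end{equation}
\end{prop}

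\begin{proof}
It is enough to bound the sum over a finite set $\Sigma$ of discrete eigenvalues with $|\lambda|\leq R$ and $\delta(\lambda)>0$. Take $\lambda_k$, $e_k$ and $\rho_k$ from Lemma \ref{lemS}. Write $\delta_k=\delta(\lambda_k)$, $r_k=r(\lambda_k)$ and $W=F^{p/2}G\in L^2(\R^{2d+1})$.

H\"older's inequality for the measure with density $|Gv|^2$ gives
\[
\|Vv\|\leq\|FGv\|\leq\|Gv\|^{1-\frac2p}\,\|Wv\|^{\frac2p},\qquad v\in L^2(\R^{2d+1}).
\]
We apply this to $v=Q_me_k$ and estimate $\|Gv\|$ by Lemma \ref{lemG}. In view of \eqref{S},
\[
\rho_k\leq12\sum_{m\geq1}\|VQ_me_k\|
\leq12\,\rho_k^{1-\frac2p}\sum_{m\geq1}\bigg(\frac{\|G\|_{L^2}^{p-2}\,\|WQ_me_k\|^2}{\delta_k^{\frac p2-1}(t_m^2+r_k)^{\frac p4-\frac12}}\bigg)^{\frac1p}.
\]
Divide by $\rho_k^{1-2/p}$, use $\rho_k\geq\delta_k>0$, and multiply by $(\delta_k^{p/2-1}r_k^\beta)^{1/p}$. The result is
\begin{equation}\label{single}
\big(\delta_k^{\frac p2+1}r_k^\beta\big)^{\frac1p}
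\leq12\sum_{m\geq1}\bigg(\frac{r_k^\beta}{(t_m^2+r_k)^{\frac p4-\frac12}}\,\|G\|_{L^2}^{p-2}\,\|WQ_me_k\|^2\bigg)^{\frac1p}.
\end{equation}

The fraction in \eqref{single} has a bound that does not depend on $k$. Indeed, $t_m^2\leq5R/4$ and $r_k\leq|\lambda_k|+\Lambda_0\leq2R$, so that $t_m^2\leq t_m^2+r_k\leq5R$. Since $\beta\geq0$, $\kappa>\varepsilon/2$ and $\varepsilon<1$,
\[
\frac{r_k^\beta}{(t_m^2+r_k)^{\frac p4-\frac12}}
\leq(t_m^2+r_k)^{\kappa-\frac\varepsilon2}\,(t_m^2+r_k)^{\frac{\varepsilon-1}2}
\leq(5R)^{\kappa-\frac\varepsilon2}\,t_m^{\varepsilon-1}
\leq\frac{5R^\kappa\,2^{-m\varepsilon}}{t_m}.
\]
Insert this in \eqref{single} and take the $\ell^p$ norm with respect to $k$. The triangle inequality in $\ell^p$, followed by \eqref{B2}, yields
\begin{align*}
\Big(\sum_k\delta_k^{\frac p2+1}r_k^\beta\Big)^{\frac1p}
&\leq12\sum_{m\geq1}\Big(\frac{5R^\kappa\,2^{-m\varepsilon}}{t_m}\,\|G\|_{L^2}^{p-2}\sum_k\|WQ_me_k\|^2\Big)^{\frac1p}\\
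&\leq12\Big(5R^{d+\kappa}\,\|G\|_{L^2}^{p-2}\,\|W\|^2\Big)^{\frac1p}\sum_{m\geq1}2^{-m\varepsilon/p}.
\end{align*}
Summing the geometric series gives \eqref{local}.
\end{proof}

\subsection{Proof of Theorem \ref{theo1}}

In \eqref{local} we have $\int F^pG^2\leq\|F\|_{L^p}^p\|G\|_{L^\infty}^2$. Lemma \ref{lemW} with $a=d+\kappa$ and $\gamma=d+1$ then gives \eqref{main}, with
\[
C_0=\frac{5(d+1)}{1-\kappa}\Big(\frac{12}{2^{\varepsilon/p}-1}\Big)^p(1+bd)^{d+1}.
\]
This proves Theorem \ref{theo1}, and with it Corollary \ref{cor1}. \qed

\section{About the even-dimensional case}

For Theorem \ref{theo2} no frequency decomposition is needed. Let $R>\|V\|_\infty$, and apply Lemma \ref{lemS} to a finite set of discrete eigenvalues of $H_\perp$ in the disk $|\lambda|\leq R$. Since $\|Pe_k\|\leq1$, H\"older's inequality gives $\|FPe_k\|^p\leq\|F^{p/2}Pe_k\|^2$. By \eqref{S} and \eqref{B1},
\[
\sum_k\dist(\lambda_k,E)^p\leq12^p\sum_k\|F^{p/2}Pe_k\|^2\leq12^pR^d\,\|F\|_{L^p}^p .
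\]
The finite set was arbitrary, so Lemma \ref{lemW} applies with $a=d$, and Theorem \ref{theo2} follows. \qed

\end{document}
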